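# Neural networks with optimally long cycles of transient states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow local reservoirs can turn the attractors of a clique-encoding neural network into transient states. We prove that the equations proposed for this purpose by Gros generate never-ending, programmable sequences of such states, with identical sites and symmetric links. A network of $N$ sites has at most $3^{N/3}$ cliques. For every $N\ge14$ we construct one with a cycle through at least $3^{N/3}/15$ distinct cliques, which is optimal up to a constant factor. The cycle is followed for all times, from an open set of initial states and in the presence of bounded noise. The noise tolerance and the separation of time scales depend polynomially on $N$. The same construction runs any reversible circuit with linear overhead. With additional sites, it plays the attractors of any clique network in any prescribed order.

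## 1. Introduction

Recurrent networks with symmetric links are valued for their attractors, which act as memories [1]. An autonomously active network must also be able to leave one memory for another. Gros [2] proposed to achieve this by giving every site a slow reservoir that drains while the site is active. The attractors of his network are cliques of the graph of excitatory links. The reservoirs turn them into attractor ruins, near which the orbit rests for a while before moving on.

This picture was supported by a time-scale argument and by simulations. A network with 100 sites and 713 cliques showed no cycle within 4400 transient states, and preliminary runs suggested that cycles cover a finite fraction of all cliques. It remained open whether the dynamics provably persists, how long its cycles can be, and which sequences it can produce.

Later work on local fatigue includes numerical studies of attractor relict networks [3] and a mean-field theory of latching in Potts networks [4]. For symmetric links with synaptic depression, conditions are known for chains of overlapping patterns whose length is of the order of the number of units [5,6]. Other continuous-time models prescribe the order through directed couplings and devote a unit or a slow variable to each stored state [7–10].

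Very long cycles are known in discrete time, with asymmetric links and synchronous updating. They can have length $2^N$ [11], or superpolynomial length together with a strong tolerance to noise [12]. Higher-order interactions also give exponentially long sequences [13]. Symmetric discrete networks can compute when an update schedule is imposed from outside [14]. The closest continuous-time result is that of Šíma and Orponen [15], whose symmetric Hopfield networks contain an internal clock and perform exponentially long computations. Their orbits must, however, end in a stationary state.

Here we obtain exponentially long cycles with symmetric pairwise links, one local slow variable per site and no external clock. We show that the equations of [2] execute a class of discrete programs, at a cost of eleven sites beyond those holding the data (Theorem 1). This determines the largest number of distinct transient states on a cycle up to a factor of 15 (Theorem 2). It also yields arbitrary prescribed sequences (Theorem 3 and Corollary 4).

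Two observations make this possible. First, a symmetric link that depends additively on its two ends acts as a pair of independent directed links, because exactly one site of each competing group is active. Second, the reservoirs retain just enough of the recent past to rotate a group of three sites without reading its state.

## 2. Model

### 2.1 Clique encoding

We write $i\sim j$ when two sites share an excitatory link, of strength $w_{ij}=w_{ji}>0$. All other pairs of distinct sites, written $i\nsim j$, inhibit each other with unit strength. As in [2], a *clique* is a maximal set of mutually excitatory sites. We denote its activity pattern by $\mathbf 1_K$ and measure distances in the maximum norm.

Moon and Moser [16] proved that a graph with $N$ vertices has at most $3^{N/3}$ cliques. No clique network can therefore have more distinct transient states than this.

### 2.2 Evolution equations

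Each site has an activity $x_i\in[0,1]$ and a reservoir $\varphi_i\in[0,1]$. With $r^\pm=\max(\pm r,0)$, the equations are

$$\dot x_i=(1-x_i)\,r_i^+-x_i\,r_i^-,\tag{1}$$

$$r_i=f_w(\varphi_i)\,h_i-\sum_{j\nsim i}f_z(\varphi_j)\,x_j+\xi_i(t),\qquad h_i=\sum_{j\sim i}w_{ij}x_j,\tag{2}$$

$$\dot\varphi_i=\Gamma(1-\varphi_i)(1-x_i/x_c)\,\Theta(x_c-x_i)-\Gamma\varphi_i\,\Theta(x_i-x_c).\tag{3}$$

These are the equations of [2], with equal rates of depletion and recovery and an added perturbation $\xi_i$. We keep the threshold $x_c=0.85$.

- **Reservoir functions.** We fix, independently of $N$,
$$f_z(\varphi)=\max(\varphi,\beta),\quad\beta=\tfrac1{12},\qquad f_w(\varphi)=\begin{cases}0.1,&\varphi\le1-1/150,\\1,&\varphi\ge0.995,\end{cases}$$
with $f_w$ continuous and monotone in between.

- **Perturbations.** The $\xi_i$ are arbitrary measurable functions with a small uniform bound. They may represent noise, small asymmetric errors in the links, or a smoothing of $f_w$ and $f_z$.

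- **Solutions.** Solutions are absolutely continuous, and $\Theta(0)$ may take any value in $[0,1]$. Our statements hold for every solution, so uniqueness is not needed.

- **Time scale.** We put $T=\ln2/\Gamma$. In a time $T$ an active site loses half of its reservoir, and a silent site makes up half of its deficit. At all times $|\dot\varphi_i|\le\Gamma$.

### 2.3 Stationary solutions

It is asserted in [2] that positive reservoir rates exclude stationary solutions. This fails for the functions used there, which have $f_z(0)=0$ and $f_w(0)=0.1$. Take any graph without isolated sites, set $\xi=0$, and consider the state $x_i\equiv1$, $\varphi_i\equiv0$. Near it, every $r_i$ is bounded below by a positive number and every $x_i$ exceeds $x_c$. Hence $1-x_i$ and $\varphi_i$ decay exponentially, and the state is asymptotically stable.

Persistent transient state dynamics is thus not automatic, and a theorem must specify a set of initial states.

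## 3. Programmable networks

### 3.1 Programs

A *program* acts on words $s=(s_1,\dots,s_n)$, where $s_p\in\{0,\dots,q_p-1\}$ and $q_p\in\{2,3\}$. Digit $p$ is represented by $q_p$ sites $(p,v)$, and the word by the set $A(s)=\{(p,s_p):1\le p\le n\}$.

Each digit has a colour $\gamma_p\in\{0,1\}$, a list $\Lambda_p$ of sites of other digits, and an integer threshold $0\le\theta_p\le|\Lambda_p|+1$. In round $k$, the digits of colour $k\bmod2$ with

$$|\Lambda_p\cap A(s)|\ge\theta_p$$

are *selected*. Each selected digit is increased by one modulo $q_p$. For padding we also allow digits with $q_p=1$, $\Lambda_p=\emptyset$ and $\theta_p=1$, which are never selected.

Let $E$ be the set of selected digits and $V$ the set of all their sites. The program is *race-free* if the following hold for every word and either colour.

- **(R1)** If $p\in E$, then $\Lambda_p\cap V=\emptyset$.
- **(R2)** If $p\notin E$ has the current colour, then $|\Lambda_p\cap(A(s)\cup V)|<\theta_p$. Moreover, no site $(p,v)$ with $v\ne s_p$ is on the list of a selected digit.

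Both conditions hold automatically when no digit reads a digit of its own colour.

They imply that a round leaves its own selected set unchanged, so six repetitions of it restore the word. Rounds are therefore bijections, and every initial word determines a periodic *run* $(s^{(k)})_{k\in\mathbb Z}$.

### 3.2 Link matrix

The sites are divided into *parts*: one for each digit, a hub $\{H\}$, a clock $\{C_0,\dots,C_7\}$ and a switch $\{S_0,S_1\}$. Thus

$$N=11+\sum_pq_p .$$

Links inside a part are inhibitory, and links between parts are excitatory. The cliques are the sets with one site from each part. The parts resemble Potts units [4], and the clock is an oscillator of mutually inhibiting, adapting units in the manner of Matsuoka [17].

Let $\sigma>0$ be an absolute constant, small enough for the finitely many inequalities below. Constants implied by $O(\cdot)$ are absolute and do not depend on $\sigma$. Put

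$$\kappa=\sigma^2/N,\qquad\lambda=\sigma^3/N^2,\qquad w_0=\sigma\lambda/N .$$

Every excitatory link has the background strength $w_0$ plus all applicable contributions from the following table. Here $d_i$ is the number of lists that contain site $i$.

| Link | Contribution |
|---|---|
| $H$ and $C_j$ | $1/2$ |
| $H$ and $S_\gamma$ | $\beta-\sigma$ |
| $C_0$ and $S_\gamma$ | $2\sigma$ |
| $(p,v)$ and $S_{\gamma_p}$ | $\kappa$ |
| $(p,v)$ and $C_{2+2v}$ | $\kappa$ |
| $(p,v)$ and each site of $\Lambda_p$ | $\lambda$ |
| $H$ and $i=(p,v)$ | $\beta-2\kappa-\lambda(\theta_p-\frac12+d_i)$ |

For any site other than $H$, the excitatory links that do not lead to $H$ have total strength $O(\sigma)$. When the hub is active, a clock site therefore has input $1/2+O(\sigma)$, and a switch or digit site has input $\beta+O(\sigma)$.

Write $h_i(U)=\sum_{j\in U,\,j\sim i}w_{ij}$, and let $[\,\cdot\,]$ be the indicator of a statement. If $U$ is a clique or a union of two cliques, then

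$$h_{S_\gamma}(U)=\beta-\sigma+2\sigma[C_0\in U]+O(\sigma^2).\tag{4}$$

For a digit site $i=(p,v)$,

$$h_i(U)=\beta+\lambda\big(|\Lambda_p\cap U|-\theta_p+\tfrac12+\nu_i\big)-\kappa[S_{\gamma_p}\notin U]-\kappa[C_{2+2v}\notin U]+O(\sigma\lambda).\tag{5}$$

Here $\nu_i$ counts the digits that have $i$ on their list and two sites in $U$.

Equation (5) shows how symmetric links carry directed information. A digit that reads $i$ acts back on $i$ with strength $\lambda$, whichever of its sites is active. The term $-\lambda d_i$ in the hub link cancels this constant.

### 3.3 Sequence of cliques

Write $m=8k+j$ with $0\le j\le7$, and call $j$ the *phase*. The clique $K_m$ consists of $H$, $C_j$, $S_{k\bmod2}$ and one site of each digit. A digit that is not selected in round $k$ keeps its value $s^{(k)}_p$. A selected digit takes the following values.

| Initial value | Phases 0, 1 | Phases 2, 3 | Phases 4, 5 | Phases 6, 7 |
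|---|---|---|---|---|
| $0$ | $0$ | $0$ | $1$ | $1$ |
| $q_p-1$ | $q_p-1$ | $0$ | $0$ | $0$ |
| $1$, with $q_p=3$ | $1$ | $0$ | $0$ | $2$ |

In effect, the clock offers the values $0,1,2$ in turn. An offer is refused if the current site has only just become active, or if the offered site has not yet recovered. The net result is an increment by one.

The *age* $a_i$ of site $i$ at step $m$ is the largest $a\le8$ such that $i$ belongs to all or to none of $K_{m-a},\dots,K_m$. The active clock site has age $0$, the next one has age $6$, and the other six have ages at most $5$.

**Lemma 1.** *Let $U=K_m\cup K_{m+1}$.*

*(a) Suppose that a site $e$ outside the clock enters $K_{m+1}$ in place of $o$. Then $a_e\ge7$ and $a_o\ge3$. The excitatory links from $e$ to entering and leaving sites have strength $w_0$, except the link to the entering clock site, which has strength $w_0+\rho$ with $\rho\in\{\kappa,2\sigma\}$. The input $B=h_e(K_m)$ satisfies*

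$$B+0.07\rho\le\beta-\lambda/2,\qquad B+\rho\ge\beta+\lambda/4.\tag{6}$$

*(b) Every site $i\notin U$ outside the clock has at least one of these properties:*

1. *$h_i(U)\le\beta-\lambda/3$;*
2. *$a_i\le4$;*
3. *its part has a site in $K_m\cap K_{m+1}$ of age at most $2$.*

*Proof.* (a) The switch changes only between phases 7 and 0, when no digit changes. Both of its sites then have age 7, and (6) follows from (4) with $\rho=2\sigma$.

A digit can change only in every second round. An entering digit site therefore has age 8. So does the site it replaces, except in the last change of the third row, where that site has age 3. The site $(p,v)$ enters together with $C_{2+2v}$, so $\rho=\kappa$. By (R1) it has only background links to other changing digits, and $|\Lambda_p\cap K_m|\ge\theta_p$. Since $N\lambda=\sigma\kappa$, (6) follows from (5).

(b) A switch site has property 1 if $C_0\notin U$. Otherwise it lies outside $U$ only in phase 0, when its age is 0.

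A digit site $i=(p,v)$ has property 1 if either $\kappa$-term in (5) is present. If neither is, the phase is $1+2v$ or $2+2v$, and $p$ has the current colour. For an unselected $p$, (R2) gives $\nu_i=0$ and $|\Lambda_p\cap U|\le\theta_p-1$, so property 1 holds again. For a selected $p$ we read off the table:

- The case $v=0$ does not occur, because $(p,0)\in U$.
- For $v=1$ we are in row two or three, and $(p,0)$ provides property 3.
- For $v=2$ we are in row one or two. In row one, $(p,1)$ provides property 3. In row two, $i$ has age 3 or 4. ∎

## 4. Transient state dynamics for all times

**Theorem 1.** *Take a run of a race-free program, the network of Sect. 3.2, and parameters*

$$0<\delta\le\sigma^4/N^3,\qquad0<\Gamma\le\delta^2,\qquad|\xi_i(t)|\le\delta .$$

*There is a set $\Omega_0$ of initial states, with non-empty interior, such that every solution starting in it has times $0=\tau_0<\tau_0'<\tau_1<\tau_1'<\cdots$ with*

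$$\|x(t)-\mathbf 1_{K_m}\|\le\delta\quad\text{for }\tau_m\le t\le\tau_m',$$

$$0.99\,T\le\tau_{m+1}-\tau_m\le1.01\,T,\qquad\tau_{m+1}-\tau_m'=O(\delta T)$$

*for all $m\ge0$.*

*This remains true if some links of strength $w_0$ between digit sites are made inhibitory, provided none of them joins two sites of any $K_m\cup K_{m+1}$.*

The ratio of transition time to plateau length, called the working point in [2], is thus $O(\delta)$ uniformly in time. The proof occupies the next three subsections.

### 4.1 Reservoir levels

Put $y_i=\varphi_i$ for $i\in K_m$ and $y_i=1-\varphi_i$ otherwise. Let $\Omega_m$ consist of the states with $\|x-\mathbf 1_{K_m}\|\le\delta$ and

$$c_i^-\,2^{-1.01a_i}\le y_i\le c_i^+\,2^{-0.99a_i},\tag{7}$$

where the lower bound is omitted when $a_i=8$. The constants are

$$[c_i^-,c_i^+]=\begin{cases}[0.995,\,1]&\text{for }i\in K_m,\\ [0.49,\,0.51]&\text{for clock sites outside }K_m,\\ [0.9,\,1]&\text{for all other sites.}\end{cases}$$

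Each $\Omega_m$ is a product of non-degenerate intervals. It suffices to show that a solution starting in $\Omega_m$ reaches $\Omega_{m+1}$ after one plateau and one transition of the stated lengths.

### 4.2 Exchange of two sites

When $e$ replaces $o$, the other sites of their part must remain inhibited. Write $b_i=f_z(\varphi_i)$, and let

$$I=b_ox_o+b_ex_e$$

be the inhibition exerted by the pair.

**Lemma 2.** *Let $0<\theta\le1/2$, $\varepsilon\ge\Gamma$ and $\mu\ge10\varepsilon$. Suppose that on some time interval*

$$b_e\ge0.99,\qquad r_e\ge\theta+\mu-b_ox_o-\varepsilon,\qquad r_o\ge-b_ex_e-\varepsilon .$$

*If $I\ge\theta$ at the start of the interval, then $I\ge\theta$ throughout.*

*Proof.* Whenever $I\le\theta$, we have $r_e\ge b_ex_e+\mu-\varepsilon>0$ and

$$b_e(1-x_e)=b_e-I+b_ox_o\ge b_ox_o+0.49 .$$

Since $|\dot b_i|\le\Gamma$ and $b_ox_o\le1/2$, at almost all such times

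$$\dot I\ge(b_ox_o+0.49)(b_ex_e+\mu-\varepsilon)-b_ox_o(b_ex_e+\varepsilon)-2\Gamma\ge0.49(\mu-\varepsilon)-\tfrac12\varepsilon-2\Gamma>0 .$$

Hence $I$ cannot fall below $\theta$. ∎

### 4.3 From one clique to the next

Start in $\Omega_m$ at time $0$. The sites fall into three classes: the *core* $K_m\cap K_{m+1}$, the *outsiders* not in $U=K_m\cup K_{m+1}$, and the *pairs* $(o,e)$ that are exchanged.

Assume provisionally that core activities are at least $1-2\delta$ and outsider activities are at most $2\delta$. Steps 1–3 describe the pairs for as long as this holds. Step 4 shows that during this time core activities cannot fall and outsider activities cannot rise. The assumption therefore cannot fail before the transition is complete.

Under the assumption, the deviations of core and outsiders, together with $\xi$, change the growth rate of a clock site in $U$ by $O(\delta)$. For a switch or digit site in $U$ the change is $O(N\delta)=O(\sigma\lambda)$. This covers the optional inhibitory links, since they reach $U$ only from outsiders.

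Denote the old and new clock sites by $C$ and $C'$, and their activities by $X$ and $Y$. Put $\psi=\varphi_C$ and $\hat h=h_{C'}(K_m)=1/2+O(\sigma)$.

**Step 1: the plateau.** Let $t_0$ be the first time at which $\psi=\hat h+M\delta$, where $M$ is a large absolute constant. Suppose that $t\le t_0$ and that all pairs are within $2\delta$ of their values in $K_m$. Then:

- every leaving site has $r_o\ge0.1(\beta-O(\sigma))-O(\sigma\lambda)>0$;
- the new clock site has $r_{C'}\le\hat h-\psi+O(\delta)<0$;
- every other entering site has $r_e\le B-\beta+O(\sigma\lambda)<0$, by (6).

The pairs therefore stay within $\delta$ of these values until $t_0$. Since $\psi(t)=\psi(0)2^{-t/T}$ with $\psi(0)\in[0.995,1]$, we obtain

$$0.992\,T\le t_0\le1.001\,T .$$

By (7) and the ages of the pairs, at time $t_0$ every entering site has

$$1-\varphi_e\le\max\big(0.51\cdot2^{-6.93},\,2^{-7.92}\big)<0.0043 .$$

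Every leaving site outside the clock has $\varphi_o\le2^{-3.96}<0.065$.

Reservoirs change by only $O(\delta)$ in a time $O(\delta T)$. Throughout the transition that follows, we therefore have:

- $f_w=1$ and $b_e\ge0.995$ for entering sites;
- $f_w=0.1$ for leaving sites;
- $b_o=\beta$ for leaving sites outside the clock;
- $\psi=1/2+O(\sigma)$.

**Step 2: the clock.** The input to $C'$ is $1/2+O(\sigma)$, whatever the other pairs do. Lemma 2 with $\theta=0.499$ and $\mu=0.0005$ keeps the inhibition exerted by the clock pair at or above $0.499$.

Let $t_1$ be the first time at which $Y=0.07$. Until then $\psi X\ge0.429$ and $\psi\le0.501$. Hence $X>x_c$, and $\psi$ continues to fall.

By Lemma 1(a), each other entering site has input

$$h_e=B+\rho Y+O(\sigma\lambda).\tag{8}$$

By (6), these pairs remain within $\delta$ of their old values until $t_1$, so that $h_{C'}=\hat h+O(\delta)$. Unless $t_1$ has already been reached, after a time $O(\delta T)$ we have $\psi\le\hat h-M\delta$ and thus $r_{C'}\ge\delta$. A further time $O(1/\delta)$ then brings $Y$ to $0.07$. As $\Gamma\le\delta^2$, it follows that

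$$t_1-t_0=O(\delta T).$$

We next show that the exchange cannot reverse. Whenever $Y\ge0.06$,

$$r_C\le0.05-0.995\cdot0.06+O(\sigma)\le-0.009 .\tag{9}$$

Let $t'$ be the last time before $t_1$ with $Y=0.06$. The product $\psi X$ decreases on $[t',t_1]$. If it exceeded $1/2-10^{-4}$ at $t_1$, then $r_{C'}\le2\cdot10^{-4}$ on this whole interval, which forces $t_1-t'\ge50$. But (9) would then give $X(t_1)\le\exp(-0.45)<x_c$, a contradiction.

Thus $\psi X\le1/2-10^{-4}$ at $t_1$. From then on, as long as $Y\ge0.06$, the activity $X$ falls and $\psi$ changes by only $O(\delta)$. Consequently

$$r_{C'}\ge10^{-4}-O(\sigma)>0 .$$

So $Y$ increases monotonically after $t_1$, and both $X$ and $1-Y$ decay exponentially at rates bounded below by absolute constants.

**Step 3: the other pairs.** For a pair $(o,e)$ outside the clock, (6) provides a time $t_2>t_1$ at which $B+\rho Y=\beta-\lambda/8$. Before $t_2$, equation (8) gives $r_e<0$, and $r_o>0$ as in Step 1. The pair stays within $\delta$ of its old values.

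After $t_2$, the monotonicity of $Y$ gives $h_e\ge\beta-\lambda/8-O(\sigma\lambda)$. Lemma 2 with $\theta=\beta-\lambda/4$, $\mu=\lambda/16$ and $\varepsilon=O(\sigma\lambda)$ now yields

$$I\ge\beta-\lambda/4 .\tag{10}$$

This bound also holds before $t_2$, when $x_o\ge1-\delta$.

Once $1-Y\le\delta$, equations (6) and (8) give $r_e\ge\lambda/8$. Once also $x_e\ge0.06$, we have

$$r_o\le0.1\beta-0.995\cdot0.06+O(\sigma)\le-0.05 .$$

All pairs are therefore within $\delta$ of their new values at a time

$$\tau=t_1+O\big(\lambda^{-1}\ln(1/\delta)\big)=t_0+O(\delta T).$$

Here we used $\delta\ln(1/\delta)=O(\lambda)$ and $\Gamma\le\delta^2$. In particular, $0.992\,T\le\tau\le1.01\,T$.

**Step 4: core and outsiders.** The hub receives no inhibition, and its input is at least $(X+Y)/2\ge0.2$. Any other core site has input at least $\beta-O(\sigma)$ and is inhibited only by outsiders. All core sites therefore have $r_i>0$.

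An outsider in the clock has age at most 5. Up to time $1.01\,T$, the bounds (7) give

$$1-\varphi_i\ge0.49\cdot2^{-6.06}>1/150 .$$

Hence $f_w=0.1$ and $r_i\le0.05-0.499+O(\sigma)<0$.

Any other outsider receives inhibition at least $\beta-\lambda/4$ from its own part, either from a core site or by (10). We go through the cases of Lemma 1(b).

1. Here $r_i\le-\lambda/3+\lambda/4+O(\sigma\lambda)<0$.
2. Here $1-\varphi_i\ge0.9\cdot2^{-5.05}>1/150$. Thus $f_w=0.1$ and $r_i\le-0.9\beta+O(\sigma)<0$.
3. Here the core site of the part has reservoir at least $0.995\cdot2^{-3.03}>0.12$. Thus $r_i\le\beta-0.12+O(\sigma)<0$.

Optional inhibitory links only lower these rates. This justifies the provisional assumption. Core and outsiders in fact stay within $\delta$ of their values on all of $[0,\tau]$.

**Step 5: the new reservoir levels.** For a core site or an outsider, $y_i$ has been multiplied by $2^{-(1-O(\delta))\tau/T}$. This factor lies between $2^{-1.01}$ and $2^{-0.99}$, so (7) holds with the new age.

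For the pairs, Step 1 gives $\varphi_e\ge0.995$ and $1-\psi\in[0.49,0.51]$, as well as $1-\varphi_o\ge0.9$ outside the clock. These are the conditions (7) at age zero.

The state at time $\tau$ therefore lies in $\Omega_{m+1}$. Induction on $m$ proves Theorem 1. ∎

### 4.4 Attractor ruins

The transient states are ruins of attractors in the sense of [2]. Consider the network of Sect. 3.2 with $f_w\equiv f_z\equiv1$ and $\xi=0$. Near any $\mathbf 1_K$, members of $K$ have positive growth rates. Non-members have negative ones, because their excitation is at most $1/2+O(\sigma)$ and their inhibition is close to $1$. Every clique is thus an attractor of the decoupled network.

With the reservoirs coupled, no solution stays within $\delta$ of a clique for a time $9T$, whatever its initial state. After a time $8T$ the active clock site would have $f_z=\beta$, and the other clock sites would have $f_w=1$. Their growth rates would exceed $0.4$, which ends the stay within one unit of time.

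Finally, the plateau lengths in Theorem 1 diverge as $\Gamma\to0$. This is the property called strict transient state dynamics in [2].

## 5. Sequence generation

### 5.1 Cycles of optimal length

**Theorem 2.** *For every $N\ge14$ there is an $N$-site network to which Theorem 1 applies, and whose periodic sequence $(K_m)$ contains at least half of all its cliques. The number of distinct transient states on this cycle is at least*

$$\tfrac1{15}\,3^{N/3}.$$

*No $N$-site network has more than $3^{N/3}$ cliques.*

*Proof.* Write $N=3n+11+r$ with $r\in\{0,1,2\}$. Use $n$ ternary digits and $r$ padding digits. Digit 1 has colour 0, an empty list and threshold 0. For $2\le p\le n$, put

$$\gamma_p=1,\qquad\Lambda_p=\{(1,0),\dots,(p-2,0),(p-1,1)\},\qquad\theta_p=p-1 .$$

Thus $p$ is selected in an odd round exactly when the lower digits read $0,\dots,0,1$. This is a variant of the modular Gray code [18].

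*The program is race-free.* At most one digit is selected in any round, which gives (R1). Condition (R2) is immediate in even rounds, when no digit is selected, and for padding digits.

Now let $p\ge2$ be selected, and let $p'\ne p$ be another ternary digit of colour 1. If $p'<p$, then $(p'-1,1)\in\Lambda_{p'}$ is missing from $A(s)\cup V$. If $p'>p$, then $(p-1,0)\in\Lambda_{p'}$ is missing. In both cases the threshold is not met. Moreover $\Lambda_p\subseteq A(s)$, so (R2) holds.

*The run visits every word.* The first $p$ digits evolve independently of the later ones. We claim that, observed after every second round, they run through a single cycle of length $3^p$. This is clear for $p=1$.

Suppose it holds for $p-1$. During one period, the first $p-1$ digits take each of their values exactly once at the start of an even round. The even round is a bijection, so the same is true at the start of an odd round. Digit $p$ is therefore incremented exactly once per period, and the claim follows.

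*Counting.* In phases 0 and 1 the clique $K_m$ displays $s^{(k)}$, and in phases 6 and 7 it displays $s^{(k+1)}$. Each of these four phases thus occurs with both switch sites and with all $3^n$ words. This gives $8\cdot3^n$ of the $16\cdot3^n$ cliques of the network, and

$$8\cdot3^n\ge8\cdot3^{(N-13)/3}>3^{N/3}/15 .$$

The upper bound is the theorem of Moon and Moser. ∎

For $N=100$ the cycle contains at least $8\cdot3^{29}\approx5.5\times10^{14}$ distinct transient states. Although the cycle is exponentially long, a noise level of order $N^{-3}$ is tolerated and a reservoir rate of order $N^{-6}$ suffices.

### 5.2 Prescribed sequences

Consider $D$ bits $z_1,\dots,z_D$ and a cyclic list of $L\ge3$ gates. Gate $\ell$ flips the bits in a set $F_\ell$ when all bits in a disjoint set $R_\ell$ equal 1. These gates include NOT and the Toffoli gates with any number of controls [19]. They realize the transposition of any two words differing in one bit, and hence generate all permutations of $\{0,1\}^D$.

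**Theorem 3.** *For every such list there is a network with $2D+6L+11$ sites that applies the gates cyclically forever, in the sense of Theorem 1. Each gate takes sixteen transient states.*

*Proof.* We use the following binary digits, with $\ell$ taken modulo $L$.

| Digit | Colour | Selected when |
|---|---|---|
| $u'_\ell$ | 0 | $u_\ell+u_{\ell+1}\ge1$ |
| $g_\ell$ | 0 | $u_\ell+u_{\ell+1}+\sum_{j\in R_\ell}z_j\ge1+\#R_\ell$ |
| $u_\ell$ | 1 | $u'_{\ell-1}+u'_\ell\ge1$ |
| $z_j$ | 1 | $\sum_{\ell:\,j\in F_\ell}g_\ell\ge1$ |

No digit reads its own colour, so the program is race-free.

We claim that the following holds before round $2\ell$. Among the $u$ and $u'$, only $u_\ell$ and $u'_{\ell-1}$ equal 1. The digit $g_{\ell-1}$ equals the product of the control bits of gate $\ell-1$, and all other $g$ vanish. We choose the initial word so that this is true for $\ell=0$.

Round $2\ell$ clears $u'_{\ell-1}$ and sets $u'_\ell$. It also clears $g_{\ell-1}$ by computing the same product again, as in Bennett's method [20], and sets $g_\ell$ to the product of its own control bits. Round $2\ell+1$ clears $u_\ell$, sets $u_{\ell+1}$ and applies gate $\ell$. That gate leaves its control bits unchanged, so the claim holds for $\ell+1$. ∎

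**Corollary 4.** *Let $G$ be any graph with $D$ vertices, and let $Q_0,\dots,Q_{L-1}$ be any cyclic list of $L\ge3$ of its cliques. Then $G$ is an induced subgraph of a network with $2D+6L+11$ sites whose transient states, restricted to $G$ and with repetitions omitted, are*

$$Q_0,\quad Q_0\cap Q_1,\quad Q_1,\quad Q_1\cap Q_2,\quad\dots$$

*Proof.* Use gates without controls, with $F_\ell=Q_\ell\mathbin{\triangle}Q_{\ell+1}$, and start from the indicator of $Q_0$. Identify vertex $j$ with the site representing $z_j=1$. The links among these sites have strength $w_0$. Make them inhibitory for the non-edges of $G$.

By the table of Sect. 3.3, vertices leave in phase 2 and enter in phase 4. This gives the stated sequence. It also shows that each $K_m\cup K_{m+1}$ meets $G$ inside a single $Q_\ell$, so the last part of Theorem 1 applies. ∎

## 6. Conclusions

We have proved that local reservoirs can sustain transient state dynamics for all times, with controlled plateau and transition lengths. Symmetric links suffice to program the sequence. The number of distinct states on a single cycle can come within a constant factor of the largest number of memories that any clique network of the same size can hold.

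The results have definite limits. They concern constructed link matrices and an explicit set of initial states; in particular, the order of the clock is stored in the initial reservoir levels. The reservoir functions differ from the arctangent functions simulated in [2], and the constants have not been optimized for practical rates. The exponentially long cycles are generated by a rule, whereas an arbitrary list costs a number of sites proportional to its length. Whether typical random graphs have comparable cycles, and whether the links can be acquired by the learning rule of [2], remains open.

## References

[1] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[2] C. Gros, *Neural networks with transient state dynamics*, arXiv:0705.0078.

[3] M. Linkerhand and C. Gros, *Generating functionals for autonomous latching dynamics in attractor relict networks*, arXiv:1212.5054.

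[4] A. Basu, C. Orientale Caputo, F. L. Metz and A. Treves, *Dynamical mean-field theory of latching Potts networks*, arXiv:2611.16999.

[5] C. Aguilar, P. Chossat, M. Krupa and F. Lavigne, *Latching dynamics in neural networks with synaptic depression*, arXiv:1611.03645.

[6] E. Köksal Ersöz et al., *Neuronal mechanisms for sequential activation of memory items: dynamics and reliability*, arXiv:1904.12133.

[7] P. Ashwin and C. Postlethwaite, *Excitable networks for finite state computation with continuous time recurrent neural networks*, Biol. Cybern. **115**, 519 (2021).

[8] A. Karuvally et al., *Exponential dynamic energy network for high capacity sequence memory*, arXiv:2510.24965.

[9] S. Betteti, M. Martin, M. G. Pedersen, S. Zampieri and G. Baggio, *Memory flows: geometry and dynamics of sequential retrieval in input-driven Hopfield networks*, arXiv:2611.09995.

[10] T. Guo and F. Pasqualetti, *Programmable sequential memory in coupled oscillator networks*, arXiv:2607.18439.

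[11] S. P. Muscinelli, W. Gerstner and J. Brea, *Exponentially long orbits in Hopfield neural networks*, Neural Comput. **29**, 458 (2017).

[12] A. Kumar, A. Khina, F. Mallmann-Trenn and E. Natale, *Beyond fixed points: superpolynomial capacity of asymmetric Hopfield networks*, arXiv:2605.24611.

[13] H. T. Chaudhry, J. A. Zavatone-Veth, D. Krotov and C. Pehlevan, *Long sequence Hopfield memory*, arXiv:2306.04532.

[14] M. Ríos Wilson and G. Theyssier, *On symmetry versus asynchronism: at the edge of universality in automata networks*, arXiv:2105.08356.

[15] J. Šíma and P. Orponen, *Continuous-time symmetric Hopfield nets are computationally universal*, Neural Comput. **15**, 693 (2003).

[16] J. W. Moon and L. Moser, *On cliques in graphs*, Israel J. Math. **3**, 23 (1965).

[17] K. Matsuoka, *Sustained oscillations generated by mutually inhibiting neurons with adaptation*, Biol. Cybern. **52**, 367 (1985).

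[18] D. E. Knuth, *The Art of Computer Programming*, Vol. 4A, Sect. 7.2.1.1 (Addison-Wesley, 2011).

[19] T. Toffoli, *Reversible computing*, Lecture Notes in Computer Science **85**, 632 (1980).

[20] C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Dev. **17**, 525 (1973).
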